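\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\secref}[1]{Section~\ref{#1}}
\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\corref}[1]{Corollary~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\phi}{\varphi}
\newcommand{\Hil}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\NN}{\mathbb N}
\newcommand{\cstar}{\ensuremath{C^*}-}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Normal subgroups of $C^*$-simple groups]
{The Harish-Chandra ideal of a locally compact group and normal
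subgroups of $C^*$-simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a second countable locally compact group. We prove that
among the tempered representations which satisfy Herz's majorization
principle there is a smallest one, and that it can be chosen
irreducible. Its kernel is a canonical primitive ideal of $C^*_r(G)$.
These ideals satisfy weak Frobenius reciprocity for all closed
subgroups, and are preserved by restriction to normal subgroups. We
then settle the question of whether \cstar simplicity passes to closed
normal subgroups, as Breuillard, Kalantar, Kennedy and Ozawa showed it
does for discrete groups. If $G$ is \cstar simple and $N$ is closed and
normal, then $C^*_r(N)$ is always primitive, and is simple when $N$ is
cocompact or discrete. But it need not be simple, even when $N$ is open.
\end{abstract}

\maketitle

%====================================================================

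\section{Introduction}\label{intro-sec}

A standard way to study the ideals of a reduced group \cstar algebra
$C^*_r(G)$ is to restrict them to a closed normal subgroup $N$ and
induce them back. By itself this process sees only the $G$-invariant
ideals of $C^*_r(N)$ \cite{Green}, \cite{KQR}. If $G$ is
\emph{\cstar simple}, that is, if $C^*_r(G)$ is simple, it shows that
$C^*_r(N)$ has no nontrivial invariant ideals. It leaves open the
possibility that $G$ acts minimally on a large primitive ideal space.

For discrete groups this possibility was excluded by Breuillard,
Kalantar, Kennedy and Ozawa. Their theorem says that a discrete group
$G$ with a normal subgroup $N$ is \cstar simple if and only if both $N$
and its centralizer are \cite[Theorem~1.4]{BKKO}. The proof rests on
the Furstenberg boundary, which also provides each discrete group with
a canonical maximal ideal: the kernel of the quasi-regular
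representation associated to the stabilizer of a boundary point
\cite{Kaw}, \cite{KS}.

Nondiscrete \cstar simple groups are totally disconnected \cite{Rau},
and are now known to be plentiful \cite{Suz1}, \cite{Suz2},
\cite{Kam}, but the boundary arguments do not carry over to them.
Caprace, Kalantar and Monod \cite[Section~6]{CKM} have proposed
extensions of the discrete theory, and have shown that the boundary
representations of a hyperbolic locally compact group are all weakly
equivalent.

Here we construct a canonical primitive ideal for every second
countable locally compact group, using positivity in place of
boundaries. Recall that a representation is \emph{tempered} if it is
weakly contained in the regular representation $\lambda$. We call a
tempered representation $\pi$ \emph{majorizing} if
\begin{equation}\label{maj-eq}
\|\pi(f)\|=\|\lambda(f)\|
\qquad\text{for every nonnegative function } f\in L^1(G).
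\end{equation}
The classical examples are the trivial representation of an amenable
group and, by Herz's majorization principle \cite{Her}, the
representation of a semisimple Lie group on $L^2(G/P)$, whose spherical
function is Harish-Chandra's $\Xi$. Our first theorem gives an
irreducible majorizing representation $\pi_G$, with a nonnegative
matrix coefficient, which is weakly contained in every majorizing
representation. We call its kernel $J_G$ the \emph{Harish-Chandra
ideal}. It satisfies
\begin{equation}\label{frob-eq}
\Res J_G\subset J_H\qquad\text{and}\qquad \Ind J_H\subset J_G
\end{equation}
for every closed subgroup $H$, and
\begin{equation}\label{normal-eq}
\Res J_G=J_N
\end{equation}
for every closed normal subgroup $N$. Thus in the tempered dual of an
arbitrary group, $\pi_G$ takes over the role which the trivial
representation plays for an amenable one. In particular, $G$ always has
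a fixed point in the primitive ideal space of $C^*_r(N)$.

It follows that if $G$ is \cstar simple, then $C^*_r(N)$ is primitive.
Our other main theorem shows that ``primitive'' cannot be improved to
``simple'': there is a \cstar simple group with an open normal subgroup
which is not \cstar simple. So the theorem of \cite{BKKO} fails for
locally compact groups, and \eqref{normal-eq} is the form in which its
passage to normal subgroups survives.

\secref{prelim-sec} fixes conventions and recalls a lemma of Shalom. In
\secref{hc-sec} we construct $\pi_G$. The idea is that $\|\lambda(f)\|$
is a convex function of $f$, and at a point of differentiability it is
attained at just one state. The same device gives generic uniqueness of
equilibrium states in statistical mechanics \cite{Rue}.

In \secref{res-ind-sec} we prove \eqref{frob-eq} and
\eqref{normal-eq}. We also show that when $C^*_r(N)$ is of type I the
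Mackey obstruction at $\pi_N$ vanishes, so that $C^*_r(G/N)$ is Morita
equivalent to a subquotient of $C^*_r(G)$. The positive results on
normal subgroups of \cstar simple groups are in \secref{normal-sec}.

The counterexamples occupy \secref{example-sec}, which can be read
directly after \secref{prelim-sec}. They show that $C^*_r(N)$ can have
as many ideals as the reduced algebra of any totally disconnected group.
We do not obtain a dynamical characterization of \cstar simplicity for
nondiscrete groups, and we do not know whether the other implication in
\cite[Theorem~1.4]{BKKO} holds for them.

%====================================================================

\section{Preliminaries}\label{prelim-sec}

All groups are locally compact and second countable, and carry left
Haar measure. Representations are continuous and unitary, and act on
nonzero Hilbert spaces. Ideals are closed and two-sided, and tensor
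products of \cstar algebras are minimal.

\subsection*{Tempered Representations}

We write $\pi\prec\sigma$ for weak containment, for which our reference
is \cite[Appendix~F]{BHV}. A tempered representation $\pi$ of $G$ is
regarded as a representation of $C^*_r(G)$, and $\ker\pi$ is its kernel
there. We let $S(\pi)$ be the set of positive functionals of norm at
most $1$ on $C^*_r(G)$ which vanish on $\ker\pi$. This is a
weak*-compact convex set, and the nonzero extreme points of
$S(\lambda)$ are the pure states of $C^*_r(G)$. We identify each
$\phi\in S(\lambda)$ with a continuous positive definite function, so
that $\phi(f)=\int f\phi$ for $f\in L^1(G)$. For self-adjoint
$f\in L^1(G)$ we put
$$m_\pi(f)=\max\{\phi(f)\mid\phi\in S(\pi)\}.$$

The notation $f\geq0$ always refers to pointwise order. Since
$|\ip{\lambda(f)\eta}{\zeta}|\leq\ip{\lambda(|f|)|\eta|}{|\zeta|}$, we
have $\|\lambda(f)\|\leq\|\lambda(|f|)\|$ for all $f$, and
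$m_\lambda(f)=\|\lambda(f)\|$ when $f=f^*\geq0$. Multiplying $f$ by a
Borel function $\theta$ with $|\theta|=1$ and $\theta\phi=|\phi|$, we
also obtain
\begin{equation}\label{abs-eq}
\int_G f|\phi|\leq\|\lambda(f)\|
\qquad\text{for } f\geq0 \text{ and } \phi\in S(\lambda).
\end{equation}

If $U$ is an open subgroup of $G$, then $C^*_r(U)\subset C^*_r(G)$, and
restriction of functions extends to a faithful conditional expectation
$E_U\colon C^*_r(G)\to C^*_r(U)$. For a compact subgroup $K$ we let
$p_K\in M(C^*_r(G))$ be the projection given by normalized Haar measure
on $K$. It lies in $C^*_r(G)$ when $K$ is open. If $G$ is totally
disconnected, the $p_K$ form an approximate identity as $K$ runs
through any neighborhood base of compact open subgroups.

\subsection*{Restriction and Induction of Ideals}

Let $H$ be a closed subgroup of $G$. Restriction and induction preserve
weak containment, $\lambda_G|_H$ is a multiple of $\lambda_H$, and
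$\Ind_H^G\lambda_H\cong\lambda_G$. So both processes preserve
temperedness, and they define order-preserving maps on proper ideals by
$$\Res(\ker\pi)=\ker(\pi|_H),\qquad
\Ind(\ker\sigma)=\ker(\Ind_H^G\sigma).$$
Note that $\Res\{0\}=\{0\}$.

If $N$ is a closed normal subgroup, conjugation gives a strongly
continuous action $\beta$ of $G$ on $C^*_r(N)$, and $N$ fixes every
ideal. We need the following reduced version of
\cite[Proposition~11]{Green}, which is the case $B=\mathbb C$ of
\cite[Lemma~4.5]{KQR}.

\begin{lem}\label{kqr-lem}
If $I$ is a proper $G$-invariant ideal of $C^*_r(N)$, then
$\Res\Ind I=I$.
\end{lem}

\subsection*{Positive Representations}

We call a representation $\pi$ of $G$ \emph{positive} if there is a
nonzero vector $\xi$ with $\ip{\pi(s)\xi}{\xi}\geq0$ for all $s\in G$.
The next lemma is due to Shalom \cite[Lemma~2.3]{Sha}; we include a
proof of the form we use.

\begin{lem}\label{shalom-lem}
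If $\pi$ is positive, then $\|\lambda(f)\|\leq\|\pi(f)\|$ for every
$f\geq0$ in $L^1(G)$.
\end{lem}

\begin{proof}
Let $\xi$ be a unit vector with $\phi=\ip{\pi(\cdot)\xi}{\xi}\geq0$,
and put $V=\{s\mid\phi(s)>1/2\}$. Fix $\eta\in C_c(G)$. The function
$u=\ip{\lambda(\cdot)\eta}{\eta}$ has compact support, which we cover
by translates $s_0V,\dots,s_kV$ with $s_0=e$. For
$\zeta=\sum_i\pi(s_i)\xi$, the function
$\ip{\pi(s)\zeta}{\zeta}=\sum_{i,j}\phi(s_i^{-1}ss_j)$ is nonnegative,
and exceeds $1/2$ on the support of $u$. Hence
$|u|\leq2\|\eta\|^2\ip{\pi(\cdot)\zeta}{\zeta}$. Integrating against
the convolution powers of the nonnegative function $h=f^**f$ gives
$$\ip{\lambda(h)^n\eta}{\eta}\leq
2\|\eta\|^2\|\zeta\|^2\|\pi(f)\|^{2n}\qquad\text{for all } n\geq1.$$
So the spectral measure of $\lambda(h)$ at $\eta$ is supported in
$[0,\|\pi(f)\|^2]$, and $\|\lambda(f)\eta\|\leq\|\pi(f)\|\,\|\eta\|$.
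\end{proof}

\begin{lem}\label{ind-pos-lem}
If $\sigma$ is a positive representation of a closed subgroup $H$ of
$G$, then $\Ind_H^G\sigma$ is positive.
\end{lem}

\begin{proof}
Realize $\rho=\Ind_H^G\sigma$ on the completion of
$C_c(G)\odot\Hil_\sigma$. Then
$$\ip{\rho(s)(h\otimes\xi)}{h\otimes\xi}
=\int_H\Bigl(\frac{\Delta_G(t)}{\Delta_H(t)}\Bigr)^{1/2}
\bigl(h^**\lambda(s)h\bigr)(t)\,\ip{\sigma(t)\xi}{\xi}\,dt.$$
Take $h\geq0$ nonzero, and take $\xi\neq0$ with nonnegative
coefficient. The integral is then nonnegative for all $s$, and strictly
positive for $s=e$.
\end{proof}

%====================================================================

\section{The Harish-Chandra ideal}\label{hc-sec}

\begin{thm}\label{hc-thm}
Every second countable locally compact group $G$ has an irreducible,
positive, tempered representation $\pi_G$ such that the following are
equivalent for a tempered representation $\pi$ of $G${\rm:}
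\begin{itemize}
\item[(i)] $\pi$ is majorizing{\rm;}
\item[(ii)] $\pi_G\prec\pi${\rm;}
\item[(iii)] $\pi$ weakly contains a positive representation.
\end{itemize}
The primitive ideal $J_G=\ker\pi_G$ is independent of the choice of
$\pi_G$, and is invariant under every automorphism of $G$.
\end{thm}

We first check that in a majorizing representation the norms are
attained at the upper end of the spectrum.

\begin{lem}\label{top-lem}
If $\pi$ is majorizing and $f=f^*\geq0$, then
$m_\pi(f)=\|\lambda(f)\|$.
\end{lem}

\begin{proof}
Put $r=\|\lambda(f)\|=m_\lambda(f)$, and let $(e_n)$ be an approximate
identity for $L^1(G)$ consisting of nonnegative functions of integral
$1$. Since $re_n+f*e_n\geq0$, \eqref{maj-eq} gives
$$\|r+\pi(f)\|\geq\|\pi(re_n+f*e_n)\|=\|(r+\lambda(f))\lambda(e_n)\|.$$
Now $\lambda(e_n)\to1$ strongly, so
$\|r+\pi(f)\|\geq\|r+\lambda(f)\|=2r$. As $\pi(f)$ is self-adjoint of
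norm $r$, its spectrum contains $r$.
\end{proof}

\begin{proof}[Proof of \thmref{hc-thm}]
Fix a strictly positive continuous function $w=w^*$ in $L^1(G)$. Let
$Z$ be the separable real Banach space of functions
$x\in C_0(G,\mathbb R)$ with $x(s^{-1})=x(s)$. For $x\in Z$ the
pointwise product $wx$ is self-adjoint, and
$$F(x)=m_\lambda(w+wx)$$
defines a convex Lipschitz function on $Z$. Mazur's theorem says that a
continuous convex function on a separable Banach space is G\^ateaux
differentiable on a dense set \cite[Theorem~1.20]{Phe}. So $F$ is
G\^ateaux differentiable at some $x_0$ with $\|x_0\|<1$. Put
$$f=w+wx_0,\qquad r=\|\lambda(f)\|,\qquad
T=\{\phi\in S(\lambda)\mid\phi(f)=r\}.$$
Then $f=f^*$ is strictly positive, $r=F(x_0)>0$, and $T$ is a nonempty
face of $S(\lambda)$. We claim that $T$ consists of one function, and
that this function is nonnegative.

Let $\phi\in T$. By \eqref{abs-eq},
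$\int f|\phi|\leq r=\int f\operatorname{Re}\phi$. Since $f$ is strictly
positive, $\phi=|\phi|$. Next, for $x\in Z$ and $t\in\mathbb R$ we have
$$F(x_0+tx)\geq\phi(f+twx)=F(x_0)+t\phi(wx),$$
so $\phi(wx)$ is the derivative of $F$ at $x_0$ in the direction $x$.
If $\psi$ also lies in $T$, then $d=\phi-\psi$ therefore satisfies
$\int wxd=0$ for all $x\in Z$. The function $d$ is bounded, continuous
and real, and $d(s^{-1})=d(s)$. So we may take $x=kd$ with $k\in Z$
strictly positive, and we find that $d=0$. This proves the claim.

Write $T=\{\Xi\}$. Then $\Xi$ is a nonzero extreme point of
$S(\lambda)$, hence a pure state. Its GNS representation $\pi_G$ is
irreducible, positive and tempered.

If $\pi$ is majorizing, \lemref{top-lem} gives $\phi\in S(\pi)$ with
$\phi(f)=r$. Then $\phi=\Xi$, so $\Xi$ vanishes on $\ker\pi$ and
$\pi_G\prec\pi$. Thus (i) implies (ii). Clearly (ii) implies (iii), and
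(iii) implies (i) by \lemref{shalom-lem}.

Finally, the equivalence shows that $J_G$ is the largest of the kernels
of positive tempered representations. This description involves no
choices, and composition with an automorphism of $G$ permutes the
positive tempered representations.
\end{proof}

From now on $\pi_G$ denotes a representation constructed as in this
proof. We will need one more of its properties.

\begin{lem}\label{proj-lem}
There are a unit vector $\xi$ with $\ip{\pi_G(\cdot)\xi}{\xi}\geq0$ and
finite positive measures $\mu_k$ on $G$ such that $\pi_G(\mu_k)$
converges strongly to the projection onto $\mathbb C\xi$.
\end{lem}

\begin{proof}
Let $\xi$ be the cyclic vector of $\Xi$, and put
$\mu_k=(2r)^{-k}(r\delta_e+f)^{*k}$. By the spectral theorem,
$\pi_G(\mu_k)$ converges strongly to the projection onto
$\ker(\pi_G(f)-r)$. A unit vector lies in this kernel if and only if
its vector state lies in $T=\{\Xi\}$. Since $\pi_G$ is irreducible,
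this happens exactly for the multiples of $\xi$.
\end{proof}

Herz's principle is often stated as a pointwise bound on matrix
coefficients, and an analogue for hyperbolic groups appears in
\cite{IKS}. This form also holds in general.

\begin{cor}\label{pointwise-cor}
For every $\phi\in S(\lambda)$ there exists $\psi\in S(\pi_G)$ such
that $|\phi(s)|\leq\psi(s)$ for all $s\in G$.
\end{cor}

\begin{proof}
Since $\Xi$ is real, $\pi_G$ is equivalent to its conjugate, and
$S(\pi_G)$ is closed under taking real parts. Let $D$ be the set of
real $u\in L^\infty(G)$ which lie below some real element of
$S(\pi_G)$. It is convex, and it is weak*-closed because $S(\pi_G)$ is
compact. If $|\phi|\notin D$, there is a real $g\in L^1(G)$ with
$\int g|\phi|>\sup_{u\in D}\int gu$, and necessarily $g\geq0$. Both
$|\phi|$ and the real elements of $S(\pi_G)$ are invariant under
inversion, so $h=(g+g^*)/2$ satisfies
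$\int h|\phi|>m_{\pi_G}(h)$. By \lemref{top-lem} this contradicts
\eqref{abs-eq}.
\end{proof}

\begin{rem}\label{examples-rem}
If a positive tempered representation generates a simple \cstar
algebra, then its kernel is $J_G$. This identifies $J_G$ in three
cases.

(i) If $G$ is amenable, $\pi_G$ is the trivial representation.

(ii) Let $G$ be a connected semisimple Lie group with finite center and
$P$ a minimal parabolic subgroup. Then $\lambda_{G/P}$ is tempered and
irreducible \cite{Kos}, and generates the compact operators. So
$\pi_G\cong\lambda_{G/P}$.

(iii) Let $G$ be discrete and let $x$ be a point of its Furstenberg
boundary. The stabilizer $G_x$ is amenable \cite{BKKO}, and
$\lambda_{G/G_x}$ generates a simple \cstar algebra \cite{Kaw},
\cite{KS}. So $J_G=\ker\lambda_{G/G_x}$ is a maximal ideal, and a
discrete group $G$ is \cstar simple if and only if $J_G=\{0\}$.
\end{rem}

%====================================================================

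\section{Restriction and induction}\label{res-ind-sec}

Fell \cite{Fel} asked how much of Frobenius reciprocity survives when
containment is replaced by weak containment. For the trivial
representation the answer depends on amenability: $1_G$ is weakly
contained in $\Ind_H^G1_H$ for every closed subgroup $H$ if and only if
$G$ is amenable \cite{Grf}. With $\pi_G$ in place of $1_G$, no
hypothesis is needed.

\begin{thm}\label{frob-thm}
If $H$ is a closed subgroup of $G$, then
$$\pi_H\prec\pi_G|_H\qquad\text{and}\qquad\pi_G\prec\Ind_H^G\pi_H.$$
If $N$ is a closed normal subgroup of $G$, then $\Res J_G=J_N${\rm;}
that is, $\pi_G|_N$ is weakly equivalent to $\pi_N$.
\end{thm}

\begin{proof}
The representation $\pi_G|_H$ is positive and tempered, and by
\lemref{ind-pos-lem} so is $\Ind_H^G\pi_H$. So \thmref{hc-thm} gives
both weak containments, which are the inclusions \eqref{frob-eq}.

By \thmref{hc-thm} again, $J_N$ is invariant under conjugation by $G$.
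Hence \lemref{kqr-lem} applies, and together with \eqref{frob-eq} it
gives
$$J_N=\Res\Ind J_N\subset\Res J_G\subset J_N.$$
\end{proof}

For amenable $G$, part (i) of the next corollary is the fact that
$1_G\prec\sigma\otimes\bar\sigma$ for every $\sigma$ \cite{Bek}.

\begin{cor}\label{tensor-cor}
The representation $\pi_G$ is weakly contained in
\begin{itemize}
\item[(i)] $\sigma\otimes\bar\sigma$, for every tempered
representation $\sigma$ of $G${\rm;}
\item[(ii)] $\lambda_{G/H}$, for every closed amenable subgroup $H${\rm;}
\item[(iii)] $\Ind_H^G(\pi_G|_H)$, for every closed subgroup $H$.
\end{itemize}
\end{cor}

\begin{proof}
Each of these representations is tempered. The first is positive
because $\eta\otimes\bar\eta$ has coefficient
$|\ip{\sigma(\cdot)\eta}{\eta}|^2$, and the other two are positive by
\lemref{ind-pos-lem}.
\end{proof}

When $N$ is amenable, $C^*_r(G/N)$ is a quotient of $C^*_r(G)$. We now
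extend this to normal subgroups of type I.

\begin{thm}\label{mackey-thm}
Let $N$ be a closed normal subgroup of $G$ such that $\pi_N(C^*_r(N))$
contains the compact operators $\K$ {\rm(}as it does if $C^*_r(N)$ is
of type~{\rm I)}. Then $\pi_N$ extends to a representation of $G$, and
$\K\otimes C^*_r(G/N)$ is isomorphic to an ideal in a quotient of
$C^*_r(G)$.
\end{thm}

\begin{proof}
Write $\pi=\pi_N$, and take $\xi$ and $\mu_k$ as in \lemref{proj-lem}.
Write $\eta\sim\zeta$ if $\ip{\pi(n)\eta}{\zeta}\geq0$ for all
$n\in N$; this relation is symmetric. If $\eta\sim\zeta$, then
$\ip{\pi(m)\pi(\mu_k)\pi(n)\eta}{\zeta}\geq0$, and in the limit
\begin{equation}\label{phase-eq}
\ip{\pi(n)\eta}{\xi}\,\ip{\pi(m)\xi}{\zeta}\geq0
\qquad\text{for all } m,n\in N.
\end{equation}
In particular, if $\eta\neq0$ and $\eta\sim\eta$, then the nonzero
values of $\ip{\pi(\cdot)\eta}{\xi}$ all have the same argument. Such
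values exist because $\pi$ is irreducible. So there is exactly one
$c\in\mathbb T$ with $c\eta\sim\xi$.

Let $s\in G$. The irreducible representation $n\mapsto\pi(sns^{-1})$
has kernel $J_N$. Since the image of $\pi$ contains $\K$, there is a
unitary $U_s$, unique up to a scalar, with
$U_s\pi(n)U_s^*=\pi(sns^{-1})$. It preserves the relation $\sim$, so
$U_s\xi\sim U_s\xi$. We fix the scalar by requiring that
$U_s\xi\sim\xi$. Then $U_n=\pi(n)$ for $n\in N$.

For $s,t\in G$ we have $U_sU_t\xi\sim U_s\xi$. Apply \eqref{phase-eq}
to this pair, with $m$ chosen so that $\ip{\pi(m)\xi}{U_s\xi}>0$. We
obtain $U_sU_t\xi\sim\xi$, and so $U_sU_t=U_{st}$.

To see that $U$ is continuous, choose $a\in C^*_r(N)$ such that
$\pi(a)$ is the projection onto $\mathbb C\xi$. As $s\to e$ we have
$U_s\pi(a)U_s^*=\pi(\beta_s(a))\to\pi(a)$, so
$|\ip{U_s\xi}{\xi}|\to1$. Since $\ip{U_s\xi}{\xi}\geq0$, it follows
that $U_s\xi\to\xi$. Hence
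$U_s\pi(n)\xi=\pi(sns^{-1})U_s\xi\to\pi(n)\xi$ for each $n\in N$, and
$U$ is a representation of $G$.

Now $\rho=U\otimes\lambda_{G/N}\cong\Ind_N^G\pi$ is tempered. Put
$B=\rho(C^*_r(G))$. Since $\rho|_N=\pi\otimes1$, the closed span of
$(\K\otimes1)B$ is a right ideal of $B$. It is the closed span of the
operators
$$\int_G g(s)\,kU_s\otimes\lambda_{G/N}(s)\,ds
\qquad\text{for } g\in C_c(G),\ k\in\K.$$
The functions $s\mapsto g(s)kU_s$ span a dense subspace of $L^1(G,\K)$,
and so do the functions $s\mapsto g(s)k$. This right ideal is therefore
$\K\otimes C^*_r(G/N)$. Being self-adjoint, it is an ideal.
\end{proof}

\begin{cor}
Let $N$ be a closed normal subgroup of $G$ with $C^*_r(N)$ of
type~{\rm I}. If $C^*_r(G)$ is nuclear, or exact, then so is
$C^*_r(G/N)$.
\end{cor}

\begin{proof}
Both properties pass to quotients \cite[Section~9.4]{BO} and to
hereditary subalgebras.
\end{proof}

%====================================================================

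\section{Normal subgroups of $C^*$-simple groups}\label{normal-sec}

\begin{thm}\label{normal-thm}
Let $G$ be \cstar simple, and let $N$ be a closed normal subgroup of
$G$. Then{\rm:}
\begin{itemize}
\item[(i)] $J_N=\{0\}$, and in particular $C^*_r(N)$ is primitive{\rm;}
\item[(ii)] $\lambda_{N/H}$ is weakly equivalent to $\lambda_N$ for
every closed amenable subgroup $H$ of $N${\rm;}
\item[(iii)] if $N$ is discrete or cocompact, then $N$ is \cstar simple.
\end{itemize}
\end{thm}

\begin{proof}
Since $J_G$ is proper it is zero, and \thmref{frob-thm} gives
$J_N=\Res\{0\}=\{0\}$. This proves (i), and (ii) follows from
\corref{tensor-cor}. If $N$ is discrete, (iii) follows from (i) and
Remark~\ref{examples-rem}.

Suppose that $G/N$ is compact, and that $I$ is a nonzero proper ideal
of $C^*_r(N)$. Choose a positive element $a\in I$ of norm $1$, and let
$I_0\neq\{0\}$ be the ideal generated by $(a-\frac12)_+$. Let $V$ be
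the open set of $s\in G$ with $\|\beta_s(a)-a\|<\frac12$. For $s\in V$
the image of $a$ modulo $\beta_s(I)$ has norm less than $\frac12$.
Hence $I_0\subset\beta_s(I)$ for all $s\in VN$. Cover $G$ by finitely
many sets $t_1VN,\dots,t_kVN$. Then
$$I':=\bigcap_{s\in G}\beta_s(I)\supset\bigcap_{i=1}^k\beta_{t_i}(I_0),$$
and the right side is nonzero because a primitive \cstar algebra is
prime. On the other hand, $I'$ is proper and $G$-invariant, and
$\Ind I'=\{0\}$ by simplicity. So \lemref{kqr-lem} gives
$I'=\Res\{0\}=\{0\}$, a contradiction.
\end{proof}

\begin{rem}
Parts (i) and (ii) use only that $J_G=\{0\}$. By induction they
therefore hold for every subgroup which can be reached from $G$ by a
finite chain of closed subgroups, each normal in the preceding one.
\end{rem}

%====================================================================

\section{Normal subgroups which are not $C^*$-simple}\label{example-sec}

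In this section we show that \thmref{normal-thm}(iii) fails for general
normal subgroups.

\begin{thm}\label{example-thm}
Let $O$ be any totally disconnected group. There are a totally
disconnected \cstar simple group $G$, an open normal subgroup $N$ of
$G$, and a direct factor $H$ of $N$, such that
\begin{itemize}
\item[(i)] neither $N$ nor $H$ is \cstar simple{\rm;}
\item[(ii)] $C^*_r(O)$ is isomorphic to a corner in a quotient of
$C^*_r(H)$.
\end{itemize}
\end{thm}

The proof has two steps, linked by the following condition on a totally
disconnected group $H$:
\begin{equation}\label{star-eq}
\begin{gathered}
\text{every nonzero ideal of $C^*_r(H)$ contains $p_K$}\\
\text{for some compact open subgroup $K$ of $H$.}
\end{gathered}
\end{equation}
(For the Neretin groups, this condition is the first step in Kamagami's
proof of \cstar simplicity \cite[Lemma~3.4]{Kam}.) We first show that
any group satisfying \eqref{star-eq} is a direct factor of a normal
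subgroup of a \cstar simple group. We then construct groups which
satisfy \eqref{star-eq} and have many ideals.

Both steps use a variant of Suzuki's construction in \cite{Suz2}. Let
$O$ be a totally disconnected group, and let $X$ be a nonempty
countable $O$-set with open stabilizers. Let $\Lambda_X$ be the free
group on $X\times\NN$. Then $O$ permutes the generators through the
first coordinate, and $\Lambda_X\rtimes O$ is a totally disconnected
group in which $O$ is open.

\begin{lem}\label{powers-lem}
Put $\Gamma=\Lambda_X\rtimes O$.
\begin{itemize}
\item[(i)] If $U\subset O$ is the stabilizer of a point of $X$, then
$E_U(I)\subset I$ for every ideal $I$ of $C^*_r(\Gamma)$.
\item[(ii)] If the stabilizers include a neighborhood base of compact
open subgroups of $O$, then $\Gamma$ is \cstar simple.
\end{itemize}
\end{lem}

\begin{proof}
(i) We use Powers averaging \cite{Pow}. Let $U$ be the stabilizer of
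$x$, put $t_j=(x,j)\in\Lambda_X$, and for $a\in C^*_r(\Gamma)$ put
$a_j=\lambda(t_j)a\lambda(t_j)^*$. It is enough to show that
$\frac1n\sum_{j=1}^na_j\to E_U(a)$. We may assume that $a=\lambda(g)$,
where $g\in C_c(\Gamma)$ is supported in one coset $vsU$, with
$v\in\Lambda_X$ and $s\in O$. If this coset is $U$, then $a_j=a$ for
all $j$.

Otherwise $v\neq e$ or $sx\neq x$, and $E_U(a)=0$. Call $j$ the index
of the letters $(y,j)^{\pm1}$, and suppose that $j$ exceeds every index
occurring in $v$. Then $t_jvsUt_j^{-1}=v_jsU$, where
$v_j=(x,j)\,v\,(sx,j)^{-1}$ is a reduced word. Let $W_j$ be the set of
$v's'\in\Gamma$ such that the reduced word $v'$ begins with a letter of
index $j$. The sets $W_j$ are disjoint and invariant under left
multiplication by $O$, and $v_j(\Gamma\setminus W_j)\subset W_j$. So
the projections $P_j$ onto $L^2(W_j)$ are mutually orthogonal, and
$$a_j=P_ja_j+(1-P_j)a_jP_j.$$
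A sum of $n$ such terms has norm at most $2\sqrt n\,\|a\|$, so the
averages tend to $0$.

(ii) Let $a$ be a nonzero positive element of an ideal $I$. For all
sufficiently small $U$ in the given base, $p_Uap_U\neq0$. Then
$E_U(p_Uap_U)$ is a nonzero multiple of $p_U$, and so $p_U\in I$ by
(i). Thus $I$ contains an approximate identity.
\end{proof}

\begin{prop}\label{embed-prop}
A totally disconnected group $H$ which satisfies \eqref{star-eq} is a
direct factor of an open normal subgroup $N$ of a totally disconnected
\cstar simple group $G$.
\end{prop}

\begin{proof}
The set $\mathcal C$ of compact open subgroups of $H$ is countable. Put
$Y=\mathcal C\times\NN$, and for $y=(K,j)$ put $K_y=K$. Let $N$ be the
restricted product
$$N=\{h\in H^Y\mid h_y\in K_y\text{ for all but finitely many }y\},$$
in which $\prod K_y$ is a compact open subgroup. Clearly $H$ is a
direct factor of $N$. By a \emph{box} we mean a subgroup $L=\prod L_y$,
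where $L_y\in\mathcal C$ for all $y$, and $L_y=K_y$ for all but
finitely many $y$. The boxes form a countable neighborhood base of $N$.

Given a box $L$, each of the maps $y\mapsto L_y$ and $y\mapsto K_y$
takes every value in $\mathcal C$ infinitely often. So there is a
permutation $\alpha$ of $Y$ with $L_{\alpha(y)}=K_y$ for all $y$. Then
$K_{\alpha(y)}=K_y$ for all but finitely many $y$. Hence permuting the
coordinates by $\alpha$ is an automorphism of $N$, and it carries
$\prod K_y$ onto $L$. Choose one such $\alpha$ for each box, and let
$Q$ be the countable discrete group they generate. All the boxes lie in
one $Q$-orbit.

We claim that every nonzero ideal $I$ of $C^*_r(N)$ contains $p_L$ for
some box $L$. For finite $F\subset Y$ put $K^F=\prod_{y\notin F}K_y$.
The subalgebras
$$A_F=\Bigl(\bigotimes_{y\in F}C^*_r(H)\Bigr)\otimes p_{K^F}
\subset C^*_r(H^F\times K^F)\subset C^*_r(N)$$
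increase with $F$ and have dense union. So $I\cap A_F\neq\{0\}$ for
some $F$. By Kirchberg's slice lemma \cite[Lemma~4.1.9]{Ror}, a nonzero
ideal in a minimal tensor product of two \cstar algebras contains a
tensor product of nonzero ideals. By induction the same holds for
finitely many factors, and the claim follows from \eqref{star-eq}.

Consequently a nonzero $Q$-invariant ideal of $C^*_r(N)$ contains $p_L$
for every box $L$, and is all of $C^*_r(N)$.

Now let $N\rtimes Q$ act on $X=Q$ by left translation through its
quotient $Q$, and put $G=\Lambda_X\rtimes(N\rtimes Q)$. The stabilizer
of each point of $X$ is $N$. So $N$ commutes with $\Lambda_X$, and is
an open normal subgroup of $G$. Let $I$ be a nonzero ideal of
$C^*_r(G)$. Since $E_N$ is faithful, \lemref{powers-lem}(i) shows that
$I\cap C^*_r(N)\neq\{0\}$. This ideal is $Q$-invariant, so $I$ contains
$C^*_r(N)$, and with it an approximate identity for $C^*_r(G)$.
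\end{proof}

\begin{prop}\label{tower-prop}
For every totally disconnected group $O$ there is a totally
disconnected group $H$ which satisfies \eqref{star-eq}, is not \cstar
simple, and is such that $C^*_r(O)$ is isomorphic to a corner in a
quotient of $C^*_r(H)$.
\end{prop}

\begin{proof}
We describe a way of enlarging a group, iterate it, and then verify the
required properties of the limit.

\smallskip
\emph{The enlargement.}
Let $X$ be the disjoint union of the coset spaces $O/U_i$, where
$(U_i)$ is a countable neighborhood base of compact open subgroups. By
\lemref{powers-lem}(ii), $\Gamma=\Lambda_X\rtimes O$ is \cstar simple.
It acts on the Cayley tree of $\Lambda_X$, with open edge stabilizers,
and the stabilizer of the vertex $e$ is $O$. Let $\E$ be the set of
oriented edges, and let $A$ be the set of those which point towards
$e$. For $\gamma\in\Gamma$, the set $\gamma A$ is obtained from $A$ by
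reversing the edges between $e$ and $\gamma e$. So the symmetric
difference of $A$ and $\gamma A$ is finite, $\gamma A=A$ for
$\gamma\in O$, and $\gamma A\not\subset A$ for $\gamma\notin O$. Put
$$C=\prod_{A}\{\pm1\},\qquad
R=C\times\bigoplus_{\E\setminus A}\{\pm1\},$$
where $C$ is compact and the second factor is discrete. Then $\Gamma$
acts continuously on the abelian group $R$ by permuting coordinates,
and we define
$$O^+=R\rtimes\Gamma.$$
(This is a locally compact wreath product of the kind studied in
\cite{Cor}.) The subgroup $CO$ is open in $O^+$, and maps onto $O$ with
kernel $C$. Define a character $\chi$ of $R$ by
$$\chi(z)=\prod_{\epsilon\in\E\setminus A}z_\epsilon.$$
It is $O$-invariant and trivial on $C$, and it is nontrivial on
$\gamma C\gamma^{-1}$ for every $\gamma\in\Gamma\setminus O$.

\smallskip
\emph{The limit.}
Put $O_1=O$ and $O_{n+1}=O_n^+$, and write $\Gamma_n$, $R_n$, $C_n$ and
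$\chi_n$ for the objects constructed from $O_n$. For $m\geq n$ define
open subgroups $O_{m,n}$ of $O_m$ by
$$O_{n,n}=O_n,\qquad O_{m+1,n}=C_mO_{m,n}.$$
The maps $O_{m+1,n}\to O_{m,n}$ are surjective with compact kernel
$C_m$. So $H_n=\varprojlim_m O_{m,n}$ is a totally disconnected locally
compact group, and the kernel $D_n$ of $H_n\to O_n$ is compact. Under
$H_{n+1}\to O_{n+1}$, the preimage of $C_nO_n$ is $H_n$ and the
preimage of $C_n$ is $D_n$. Thus $H_n$ is open in $H_{n+1}$, and the
groups $D_n$ decrease to $\{e\}$. Let $H=\bigcup_nH_n$, with each $H_n$
open.

Put $B_n=p_{D_n}C^*_r(H_n)$, which we identify with $C^*_r(O_n)$. The
subalgebras $B_n$ of $C^*_r(H)$ increase, and their union is dense
because $p_{D_n}\to1$ strictly.

\smallskip
\emph{Condition \eqref{star-eq}.}
Let $I$ be a nonzero ideal of $C^*_r(H)$, and choose $n$ with
$I\cap B_n\neq\{0\}$. Regard $I'=I\cap B_{n+1}$ as an ideal of
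$C^*_r(O_{n+1})$. Fix a compact open subgroup $U$ of $O_n$. Since $U$
has finite orbits on the edges, $R_n$ is the union of an increasing
sequence of compact open subgroups $L_k$ normalized by $U$. We show
that $p_{L_kU}\in I'$ for some $k$. This suffices, because this
projection is $p_K$, where $K$ is the preimage of $L_kU$ in $H_{n+1}$.

Suppose not. Then there are states $\phi_k$ of $C^*_r(O_{n+1})$ which
vanish on $I'$ and satisfy $\phi_k(p_{L_kU})=1$. The projections
decrease, so a weak* cluster point $\phi$ vanishes on $I'$ and
satisfies $\phi(p_{L_kU})=1$ for all $k$. In the GNS representation
$\tau$ of $\phi$, the cyclic vector is fixed by the normal subgroup
$R_n$. Hence $\tau$ is trivial on $R_n$, and its restriction to $B_n$
is the representation $\tau|_{O_n}$ of $C^*_r(O_n)$. Now
$\tau|_{\Gamma_n}$ is tempered and $\Gamma_n$ is \cstar simple, so
$\tau|_{\Gamma_n}$ is faithful on $C^*_r(\Gamma_n)\supset C^*_r(O_n)$.
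Thus $\tau$ is faithful on $B_n$. But it vanishes on $I\cap B_n$, which
is a contradiction.

\smallskip
\emph{A proper quotient.}
Define representations $\sigma_n$ of $O_n$ on Hilbert spaces $\Hil_n$
by
$$\sigma_1=\lambda_O,\qquad
\sigma_{n+1}=\Ind_{R_nO_n}^{O_{n+1}}(\chi_n\sigma_n),$$
where $(\chi_n\sigma_n)(zs)=\chi_n(z)\sigma_n(s)$ for $z\in R_n$ and
$s\in O_n$. Temperedness is preserved by inflation from a quotient by
an amenable normal subgroup, by multiplication by a character, and by
induction. So each $\sigma_n$ is tempered.

Since $R_nO_n$ is open, $\Hil_{n+1}$ is the orthogonal sum of the
translates $\gamma\Hil_n$ for $\gamma\in\Gamma_n/O_n$. The group $C_n$
acts on $\gamma\Hil_n$ by the character
$z\mapsto\chi_n(\gamma^{-1}z\gamma)$, which is trivial only if
$\gamma\in O_n$. Hence $\Hil_n$ is exactly the space of $C_n$-fixed
vectors in $\Hil_{n+1}$, and $C_nO_n$ acts on it through $\sigma_n$. So
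the inclusion $\Hil_n\subset\Hil_{n+1}$ is $H_n$-equivariant, and we
obtain a representation $\sigma$ of $H$ on the completion of
$\bigcup_n\Hil_n$. Moreover, $\sigma(p_{D_n})$ is the projection $P_n$
onto $\Hil_n$. For $m\geq n$ the group $H_n$ acts on $\Hil_m$ by a
tempered representation. Therefore
$\|\sigma(g)\|\leq\|\lambda_H(g)\|$ for $g\in C_c(H_n)$, and $\sigma$
is tempered.

The compression of $\sigma_{n+1}(t)$ to $\Hil_n$ is
$\chi_n(z)\sigma_n(s)$ if $t=zs\in R_nO_n$, and is $0$ otherwise.
Integrating, we get $P_n\sigma(B_{n+1})P_n\subset\sigma(B_n)$. It
follows that
$$P_1\,\sigma(C^*_r(H))\,P_1=\sigma(B_1)\cong C^*_r(O).$$

Finally, fix a compact open subgroup $U$ of $O_1$. Choose a compact
open subgroup $L$ of $R_1$ which contains $C_1$, is normalized by $U$,
and is not contained in $\ker\chi_1$. Let $K$ be the preimage of $LU$
in $H_2$. Since $K\supset D_1$, every $K$-fixed vector lies in
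$\Hil_1$, on which $L$ acts by the nontrivial character $\chi_1$. So
$\sigma(p_K)=0$, and $H$ is not \cstar simple.
\end{proof}

\begin{proof}[Proof of \thmref{example-thm}]
Take $H$ from \propref{tower-prop}, and then $N$ and $G$ from
\propref{embed-prop}. If $N=H\times N'$, then
$C^*_r(N)\cong C^*_r(H)\otimes C^*_r(N')$, which is not simple because
$C^*_r(H)$ is not.
\end{proof}

\begin{rem}
By \thmref{normal-thm}, the group $N$ in \thmref{example-thm} has
$J_N=\{0\}$. So the Harish-Chandra ideal, which is maximal in each of
the cases in Remark~\ref{examples-rem}, is not maximal in general.
\end{rem}

%====================================================================

\end{document}
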